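\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathscr D}
\newcommand{\sd}{\mathsf d}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\sn}{\mathsf n}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Proj}{Proj}

\title[Self-injectivity and socles of root-power quotients]{Self-injectivity and socles of root-power quotients for all finite Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We decide which root-power quotients of nil-Hecke algebras are
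self-injective, for every finite irreducible Coxeter group, every root
and every exponent. In type $E_8$ the nonzero ones have exponents
$58\le m\le67$, and the last two exponents give a sporadic center of
dimension ten. We also find the exact order of growth of the socle of
the center in every type. It is bounded or linear in the exponent,
except that it is quadratic in $H_4$ and of degree six in $E_8$.
As a first step we extend Li's Hilbert series to $E_6,E_7,E_8$ and to
the noncrystallographic groups.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Dividing a nil-Hecke algebra by a power of one root gives a matrix
algebra over a finite-dimensional graded ring. Li~\cite{Li} studied
these quotients for Weyl groups and computed the Hilbert series of
their centers outside types $E_6,E_7,E_8$. That paper settles
self-injectivity in type $A$, in rank two, in $F_4$, and for the
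coordinate roots of $B_n$ and $C_n$. In the other classical families
it treats the first nonsemisimple quotient.

Here the group is any finite irreducible Coxeter group. We give the
Hilbert series with no excluded type. Our principal results concern
multiplication: we list all self-injective quotients, and we determine
how fast the socle grows beyond the self-injective range.

\vskip5pt
\noindent\textbf{Roots and centers.}
Let $W$ have rank $l$, root system $\Phi$, and complexified reflection
representation $V$. Put $P=\C[V]$, $S=P^W$, $x_\beta=(\beta,\cdot)$ and
$\Delta=\prod_{\beta>0}x_\beta$. We take $NH_W=\operatorname{End}_S(P)$
as the nil-Hecke algebra. For a root $\alpha$ and $m\ge1$, set
\[
 A_{\alpha,m}=NH_W/\langle x_\alpha^m\rangle,\qquad
 \nu=1+\#\{\beta>0:(\alpha,\beta)\ne0\}.
\]
The quotient vanishes for $m<\nu$. For $m=\nu+2r$ and $m=\nu+2r+1$ it
is $\operatorname{Mat}_{|W|}(Z^{(r)})$, where $Z^{(r)}$ is a graded
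Artinian quotient of $S$ (Proposition~\ref{prop:dual}). Write $H_r(q)$
for the Hilbert series of $Z^{(r)}$, and put
\[
 \tau_r=\dim\operatorname{Soc}Z^{(r)}.
\]

Only the lines in $W\alpha$ matter. In type $B_n=C_n$ we write
$B_n^{\rm c}$ for the orbit of $\epsilon_1$ and $B_n^{\rm d}$ for that of
$\epsilon_1-\epsilon_2$. In $B_2$, $F_4$ and the even dihedral groups,
an isometry normalizing $W$ exchanges the two orbits of root lines, so
one orbit suffices.

\subsection*{Hilbert series in the remaining types}
Two groups call for binary forms. Put $(k,\epsilon,\kappa)=(3,6,1)$ for
$E_8$ and $(k,\epsilon,\kappa)=(1,10,3)$ for $H_4$, and let
\[
 a(z)=\sum_{i=0}^{k}a_iz^{k-i},\qquad
 b(z)=\sum_{j=0}^{k+2}b_jz^{k+2-j}.
\]
Let $\mathcal C\subset\C[a_i,b_j]$ be the algebra of invariants for
translation of $z$. It is the algebra of joint covariants of two binary
forms of degrees $k$ and $k+2$, and is finitely generated. A monomial has
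\emph{type} $(\sa,\sbb,\sn)$ if it has degree $\sa$ in the $a_i$, degree
$\sbb$ in the $b_j$, and sum of indices $\sn$. We assign to it
\begin{equation}\label{eq:gradings}
 \text{degree }2\sa+\epsilon\sn,\qquad
 \text{weight }\sa+\sbb+\kappa\sn,\qquad
 \text{order }k\sa+(k+2)\sbb-2\sn.
\end{equation}
Only nonnegative orders occur in $\mathcal C$, and the part of order zero
is the algebra of joint $SL_2$-invariants.

\begin{theorem}[Hilbert series]\label{thm:hilbert}
In the following types,
$\sum_rH_r(q)t^r=(1-t)^{-1}\prod(1-t^{\omega}q^{d})^{-1}$, where the
product is over the listed pairs:
\[
\begin{array}{c|l}
 W&(d,\omega)\\ \hline
 E_6&(2,1),(5,1),(6,2),(8,2),(9,2),(12,3)\\
 E_7&(2,1),(6,2),(8,2),(10,2),(12,3),(14,3),(18,4)\\
 H_3&(2,1),(6,2),(10,4)\\
 I_2(p)&(2,1),(p,\lfloor(p-1)/2\rfloor).
\end{array}
\]
In types $E_8$ and $H_4$, the graded dual of $Z^{(r)}$ is the part of
$\mathcal C$ of weight $r$. Hence
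\begin{equation}\label{eq:cayley}
 H_r(q)=\sum q^{2\sa+\epsilon\sn}\,
 [x^{\sn}]\,(1-x)\binom{\sa+k}{k}_{\!x}\binom{\sbb+k+2}{k+2}_{\!x},
\end{equation}
summed over the types of weight $r$ and nonnegative order.
\end{theorem}

\subsection*{Self-injectivity and socles}
The next two theorems use the following table.
\[
\begin{array}{l|c|c|c}
 \text{root orbit}&\nu&r_0&\gamma\\ \hline
 A_1,\ B_n^{\rm c}\ (n\ge2)&2n&\infty&0\\
 A_n\ (n\ge2)&2n&0&0\\
 B_3^{\rm d}&8&1&0\\
 B_n^{\rm d}\ (n\ge4)&4n-4&1&1\\
 D_n\ (n\ge4)&4n-6&0&1\\
 E_6&22&0&1\\
 E_7&34&2&1\\
 E_8&58&4&6\\
 F_4&16&2&1\\
 H_3&14&2&0\\
 H_4&46&5&2\\
 I_2(p)\ (p\ge5)&2\lceil p/2\rceil&\lfloor p/2\rfloor-1&0
\end{array}
\]

\begin{theorem}[Self-injectivity]\label{thm:selfinj}
Let $m\ge\nu$ and $r=\lfloor(m-\nu)/2\rfloor$. The algebra $A_{\alpha,m}$
is self-injective if and only if $r\le r_0$. Outside the first row of the
table, every self-injective center is a truncated polynomial ring
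$\C[u]/(u^j)$ with $\deg u=2$, with one exception: in type $E_8$,
\[
 Z^{(4)}\cong\C[u,v]/(uv,\;v^2-u^8),\qquad \deg u=2,\quad\deg v=8.
\]
\end{theorem}

The centers in the first row are cohomology rings of
Grassmannians~\cite{Li}. So a root-power center is Gorenstein only when it
is a complete intersection.

\begin{theorem}[Growth of the socle]\label{thm:socle}
For each row of the table there are constants $c,C>0$ such that
\[
 c\,r^{\gamma}\le\tau_r\le C\,r^{\gamma}\qquad(r\ge1).
\]
In type $A_n$ one has exactly $\tau_r=\min(n,r+1)$.
\end{theorem}

In particular, for a Weyl group the socles stay bounded precisely when
$W\alpha$ contains no subsystem of type $D_4$.

\begin{proof}[Location of the proofs]
Theorem~\ref{thm:hilbert} is proved in Section~\ref{sec:hilbert}, and
Theorem~\ref{thm:selfinj} in Section~\ref{sec:selfinj}. The lower bounds
in Theorem~\ref{thm:socle} and the type $A$ formula are in
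Section~\ref{sec:lower}. The upper bounds are in Section~\ref{sec:upper}.
\end{proof}

\noindent\textbf{Relation to existing work and scope.}
The reduction to directional degrees of invariants is due to
Li~\cite{Li}. So are the cases of Theorem~\ref{thm:selfinj} mentioned at
the start, and the socles for Weyl groups of rank two.

Theorem~\ref{thm:hilbert} has close relatives in other settings. Its
$E_6$ and $E_7$ rows amount to the good generating systems for the minimal
nilpotent orbit found by Panyushev, Premet and Yakimova~\cite{PPY}, whose
Table~1 lists the numbers $d-\omega$. They also observed that $E_8$ has no
such system. The same pairs $(d,\omega)$ occur in Wirthm\"uller's theorem
on Jacobi forms~\cite{Wirthmuller}. Sakai~\cite{Sakai} identified the
$E_8$ Jacobi forms with the covariants of a quartic and a sextic. Our
cubic and quintic are the analogue for a cuspidal curve, and we borrow his
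idea of comparing two normalizations of the translation. Calvo, Huizenga
and Szemberg~\cite{CHS} analyzed the orders of $H_4$-invariants at a root
in order to compute a Waldschmidt constant. None of these works treats
the multiplication in $Z^{(r)}$.

In Section~\ref{sec:selfinj} we deform the center to a finite set of
weights. This device is familiar from zonotopal algebra~\cite{HoltzRon},
and is parallel to the comparison of Zhu's algebra with the
$C_2$-algebra~\cite{GG}. The Gorenstein test used there is the
Cayley--Bacharach criterion of~\cite{DGO}. The binomial relation in the
$E_8$ calculation also appears in Wang's Jacobi form of weight $-16$ and
index four~\cite{Wang}.

Outside type $A$ and the self-injective range we obtain the order of
growth of $\tau_r$, but not its exact value. We do not treat quotients
that impose powers on two root orbits at once.

\vskip5pt
\noindent\textbf{Organization.}
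Section~\ref{sec:dual} recalls the dual of the center.
Section~\ref{sec:hilbert} computes it from unfoldings of singularities.
Section~\ref{sec:lower} bounds the socle from below, and
Section~\ref{sec:selfinj} finishes the self-injectivity classification.
Section~\ref{sec:upper} bounds the socle from above by counting
translation orbits on a compactification of $V$.

\section{The dual of the center}\label{sec:dual}

We recall the results of~\cite{Li} that we need, and check that the basic
duality does not require $W$ to be crystallographic.

For a subspace $K\subseteq V$, let $\deg_KF$ be the degree of $F(v+\zeta)$
in $\zeta\in K$. Write $\deg_\beta$ when $K=\C\beta$. The reflection
$s_\alpha$ shows that $\deg_\alpha H$ is even for $H\in S$, and that
$\deg_\alpha\Delta=\nu-1$ is odd. If $H$ is homogeneous of degree $d$, then
\begin{equation}\label{eq:ord}
 \deg_\alpha H=d-\ord_\alpha H .
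\end{equation}
The order of vanishing at $\alpha$ may be computed on the level set through
$\alpha$ of the quadratic invariant $f_2$. Put
\[
 \F_r=\{H\in S:\deg_\alpha H\le2r\},\qquad
 \D_s(H)=\Delta^{-1}s(\sd)(\Delta H)\quad(s,H\in S),
\]
where $x_\beta(\sd)=\sd_\beta$ is the derivative in the direction $\beta$.
If $s$ is homogeneous of degree $e$, then $\D_s$ lowers degrees by $e$. It is
a differential operator of order at most $e$ on the polynomial ring $S$,
since its $(e+1)$-fold commutators with multiplications vanish.

\begin{proposition}[Duality {\cite[Sections 2 and 4]{Li}}]\label{prop:dual}
One has $A_{\alpha,m}\cong\operatorname{Mat}_{|W|}(S/J_m)$, where $\Delta J_m$
is the anti-invariant part of $I_m=(x_\beta^m:\beta\in W\alpha)$. The
quotient is zero for $m<\nu$. For $m=\nu+2r$ and $m=\nu+2r+1$, the graded
dual of $Z^{(r)}=S/J_m$ is $\F_r$, with $s\in S$ acting as $\D_s$. Hence
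\begin{equation}\label{eq:tau}
 \tau_r=\dim\bigl(\F_r/\D_+\F_r\bigr),\qquad
 \D_+\F_r=\sum_{s\in S_+}\D_s\F_r .
\end{equation}
\end{proposition}

\begin{proof}
The ring $P$ is free over $S$ of rank $|W|$. The entries of the matrix of
$x_\alpha^m$ generate the ideal $J_m$ of values at $x_\alpha^m$ of the
$S$-linear functionals on $P$. This gives the matrix description.

Put $\operatorname{Alt}=\sum_w\det(w)w$. The pairing
$\operatorname{Alt}(fg)/\Delta$ is perfect modulo $S_+$, by duality in the
coinvariant algebra, and so is perfect over $S$. Therefore
$\Delta J_m=\operatorname{Alt}(x_\alpha^mP)=\operatorname{Alt}(I_m)$.

Under the pairing $f(\sd)F(0)$, the orthogonal complement of $I_m$ consists
of the $F$ with $\deg_\beta F<m$ for all $\beta\in W\alpha$. It is
finite-dimensional because $W\alpha$ spans $V$. An anti-invariant $\Delta H$
lies in it if and only if $\deg_\alpha H\le m-\nu$. Finally,
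multiplication by $s$ is adjoint to $s(\sd)$.
\end{proof}

Thus $A_{\alpha,m}$ is self-injective exactly when $Z^{(r)}$ is Gorenstein,
that is, when $\tau_r=1$. In that case $H_r(q)$ is palindromic.

Call a set of basic invariants $f$, of degrees $d_f$ and with weights
$\omega_f$, \emph{adapted} if each $\F_r$ is spanned by the monomials of
weight at most $r$. Adapted generators give the product formula in
Theorem~\ref{thm:hilbert}. The \emph{slope} of $f$ is $d_f/\omega_f$.
In the usual coordinates put $p_j=e_j(z_1^2,\dots,z_n^2)$,
$g=p_1^2-4p_2$ and $\eta=z_1\cdots z_n$. By \cite[Sections 7 and 8]{Li},
the following generators are adapted:
\[
\begin{array}{c|l|l}
 &\text{generators}&\text{weights}\\ \hline
 A_n&e_2,\dots,e_{n+1}&1,\dots,1\\
 B_n^{\rm d}&p_1,g,p_3,\dots,p_n&1,1,2,\dots,2\\
 D_n&p_1,g,\eta,p_3,\dots,p_{n-1}&1,1,1,2,\dots,2\\
 F_4&f_2,f_6,f_8,f_{12}&1,2,2,3.
\end{array}
\]
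From the same sections we use the rows $A_1$, $B_n^{\rm c}$ and $F_4$ of
Theorem~\ref{thm:selfinj}, and the isomorphism $Z^{(1)}\cong\C[u]/(u^3)$
in type $B_n^{\rm d}$.

\section{Unfoldings and Hilbert series}\label{sec:hilbert}

By \eqref{eq:ord}, we must express the order of vanishing at a root in
terms of basic invariants. We first show that this order can be recognized
from the discriminant alone.

\subsection{A discriminant criterion}

\begin{lemma}[Recognizing the order]\label{lem:criterion}
Let $W'$ be a finite real reflection group on a space $V'$ of dimension $n$,
and let $\Delta'$ be the product of its positive roots. Suppose each
irreducible factor has one class of reflections and Coxeter number at most
$h$. Write $\C[[V']]^{W'}=\C[[\lambda_1,\dots,\lambda_n]]$. Give $\lambda_j$
a positive integer weight $e_j$, and let $\val F$ be the least weight of a
monomial in $F$. Assume that
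\[
 \sum_je_j=n+nh/2,\qquad \val(\Delta'^2)\ge nh .
\]
Then $W'\ne1$ and every factor has Coxeter number $h$. If $W'$ is irreducible
of rank $n$, then $\val=\ord_0$ on $\C[[V']]^{W'}$.
\end{lemma}

\begin{proof}
Let $\Bbbk$ be an algebraic closure of $\C(c_1,\dots,c_n)$. The substitution
$\lambda_j=c_j\tau^{e_j}$ extends to a local embedding of $\C[[V']]$ in
$\Bbbk[[\tau^{1/M}]]$ for some $M$. Let $o$ be the order in $\tau$. It extends
$\val$. In particular $o(\Delta')\ge nh/2$, so $W'\ne1$.

Let $\ell_1,\dots,\ell_n$ be a basis of linear forms. The Jacobian
$\det(\partial\lambda/\partial\ell)$ is a unit times $\Delta'$.
Differentiating in $c_j$ does not lower $o$, so the chain rule gives
\begin{equation}\label{eq:jac}
 \sum_io(\ell_i)\le o\bigl(\det(\partial\ell_i/\partial c_j)\bigr)
 =\sum_je_j-o(\Delta')\le n .
\end{equation}
Hence $\sum_{\beta\in B}o(x_\beta)\le n$ for every maximal linearly
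independent set $B$ of roots. Average this over the $W'$-translates of $B$.
A factor with rank $n_i$ and Coxeter number $h_i$ has $n_ih_i/2$ positive
roots. If $\Delta_i$ is their product, we obtain
\[
 n\ge\sum_i\frac{2\,o(\Delta_i)}{h_i}\ge\frac{2\,o(\Delta')}{h}\ge n .
\]
So every $h_i$ equals $h$, and the sum over every $B$ equals $n$.

Now let $W'$ be irreducible of rank $n$. If $\beta,\beta'$ are roots that are
neither proportional nor orthogonal, extend $\{\beta,s_\beta\beta'\}$ to a
basis of roots. Replacing $\beta$ by $\beta'$ gives another basis, so
$o(x_\beta)=o(x_{\beta'})$. By irreducibility, $o(x_\beta)=1$ for every root.
For a basis of roots, write $\ell_i=\xi_i\tau+\cdots$ with $\xi_i\in\Bbbk$.
Equality in \eqref{eq:jac} says that $\det(\partial\xi_i/\partial c_j)\ne0$.
Thus the $\xi_i$ are algebraically independent, and $o=\ord_0$.
\end{proof}

\subsection{The order at a root}
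Consider the quasi-homogeneous miniversal unfoldings
\begin{align*}
 E_6:\quad G&=x^3+y^2z+z^2+f_2xz+f_5xy+f_6z+f_8x+f_9y+f_{12},\\
 E_7:\quad G&=x^3z+z^3+f_2xz^2+f_6z^2+f_8xz+f_{10}x^2+f_{12}z+f_{14}x+f_{18},\\
 E_8:\quad G&=x^3+a(z)x+b(z)\qquad(b_0=1,\ b_1=0).
\end{align*}
The parameter $f_d$ has degree $d$, and the degrees of $a_i,b_j$ are given by
\eqref{eq:gradings}. We use the following classical
theorem~\cite{Arnold,Brieskorn,Slodowy}. The ring of parameters is isomorphic
to $S$ as a graded ring, in such a way that $\Delta^2$ is a scalar multiple of
the product of the $l$ critical values of $G$, counted with multiplicity.
Over the image of $v\in V$, the singular points of $\{G=0\}$ have the types
of the irreducible factors of the stabilizer $W_v$.

For $H_4$ we use Shcherbak's theorem \cite[pp.~162--163]{Shcherbak}; see also
\cite[\S18]{Hertling} and \cite[Theorem 5]{Sekiguchi}. Take $k=1$, $b_0=1$ and
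$b_1=0$. There is a graded isomorphism $S\cong\C[a_0,a_1,b_2,b_3]$ under which
$\Delta^2$ is a scalar multiple of the product of the values of $y^5+b(z)$ at
the four solutions of
\[
 y^2=a(z),\qquad 2b'(z)+5a_0y^3=0 .
\]
After rescaling $a$, these are the critical values of the family
$\int_0^y(\xi^2-a(z))^2d\xi+b(z)$.

In types $E_8$ and $H_4$ we have $f_2=a_0$. On $\{a_0=1\}$, translate $z$ so
that $a_1=0$ holds in place of $b_1=0$. The coordinates then become
$a_2,\dots,a_k,b_1,\dots,b_{k+2}$. For $H_4$ the four values become those of
$G=y^5+b(y^2)$ at the zeros of $G'(y)/y$, and we call these zeros its critical
points.

In all four types, on $\{f_2=1\}$, we now have
$G=G_1+G_2+\sum_{j=1}^n\lambda_j\psi_j$ with $n=l-1$ and monomials $\psi_j$.
Give the variables the new weights in the table. Then $G_1$, $G_2$, $\psi_j$
have weights $h$, $h+2$, $h-e_j$, respectively.
\[
\begin{array}{c|c|c|c|c|l}
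 &G_1&G_2&\text{weights}&h&e_j\\ \hline
 E_6&x^3+y^2z+xz&z^2&(x,y,z)=(2,1,4)&6&3,2,4,5,6\\
 E_7&x^3z+xz^2&z^3&(x,z)=(2,4)&10&2,4,6,6,8,10\\
 E_8&x^3+xz^3&z^5&(x,z)=(6,4)&18&e(a_i)=4i,\ e(b_j)=4j-2\\
 H_4&y^5&y^6&y=2&10&e(b_j)=4j-2
\end{array}
\]
In the first two rows, the $\lambda_j$ are the $f_d$ with $d>2$, in increasing
order of degree.

\begin{proposition}[Monomial form of the order]\label{prop:order}
In these four types the point $f_2=1$, $\lambda=0$ is the image of a multiple
of a root. The order of an invariant at that root is the least weight of its
monomials on $\{f_2=1\}$, where $\lambda_j$ has weight $e_j$.
\end{proposition}

\begin{proof}
In each row $\sum e_j=n+nh/2$. Substitute $\lambda_j=c_j\tau^{e_j}$ with fixed
$c\in\C^n$, and rescale the variables by their weights. Then $G$ becomes
\[
 \tau^h\Bigl(G_1+\sum c_j\psi_j+\tau^2G_2\Bigr).
\]
The function $G_1+\sum c_j\psi_j$ has $n$ critical points, counted with
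multiplicity, and they persist for small $\tau$. So $n$ critical values of $G$
are $O(\tau^h)$, while the last one stays bounded. Hence
$\val(\Delta^2)\ge nh$.

Let $v\in V$ lie over the given point. The completed local ring of
$\{f_2=1\}/W$ there is $\C[[v^\perp]]^{W_v}$, and $\Delta$ is a unit times the
product of the positive roots of $W_v$. In types $E_6,E_7,E_8$, the singularity
$G_1+G_2$ has type $A_5,D_6,E_7$, respectively. This is therefore the type of
$W_v$, and its Coxeter number is $h$. In $H_4$, every factor of a proper
parabolic subgroup has Coxeter number at most $10$, with equality only for $H_3$.
So Lemma~\ref{lem:criterion} gives $W_v\cong H_3$.

In each case the Coxeter diagram has a unique subdiagram of this type. Hence
$W_v$ is conjugate to the stabilizer of a root, and $v$ spans a root line. The
last assertion of Lemma~\ref{lem:criterion} completes the proof.
\end{proof}

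\subsection{Proof of Theorem~\ref{thm:hilbert}}
In $E_6$ and $E_7$, Proposition~\ref{prop:order} and \eqref{eq:ord} show that
the $f_d$ are adapted. The weight of $f_2$ is $1$, and the other weights are
$(d-e)/2$. These are the listed values.

In $H_3$ and $I_2(p)$, choose the basic invariants other than $f_2$ to vanish
at $\alpha$. They are formal coordinates for $\C[[\alpha^\perp]]^{W_\alpha}$.
For $H_3$ this ring is $\C[[x^2,y^2]]$, so $f_6$ and $f_{10}$ have order two
and independent quadratic terms. For $I_2(p)$, the invariant $f_p$ has order one
if $p$ is odd and two if $p$ is even. Again \eqref{eq:ord} gives the listed
weights.

In $E_8$ and $H_4$, identify $S$ with the translation-invariant polynomial
functions on $\{b_0=1\}$. Let $H\in S$ be homogeneous of degree $d$. Since $b_0$
has degree $0$ and weight $1$, the function $H$ extends uniquely to a
translation invariant $\widetilde H\in\C[a_i,b_j][b_0^{-1}]$ of degree $d$ and
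weight $r$. We claim that $\widetilde H$ is a polynomial if and only if
$H\in\F_r$.

Translation by $-a_1/(ka_0)$ fixes $b_0$ and recovers $\widetilde H$ from
$\widetilde H|_{a_1=0}$. So one of these contains a negative power of $b_0$ if
and only if the other does. In \eqref{eq:gradings}, degree minus twice weight
equals $4i$ for $a_i$ and $4j-2$ for $b_j$. Therefore a monomial
$a_0^ib_0^j\prod\lambda_s^{\mu_s}$ of $\widetilde H|_{a_1=0}$ satisfies
\[
 \sum_s\mu_se_s=d-2r+2j .
\]
The exponents $\mu_s$ determine $i$ and $j$, so nothing cancels on setting
$a_0=b_0=1$. By Proposition~\ref{prop:order}, all $j$ are nonnegative exactly
when $\ord_\alpha H\ge d-2r$. This proves the claim, and gives
\begin{equation}\label{eq:rees}
 \bigoplus_{r\ge0}\F_rt^r\cong\mathcal C,\qquad t\leftrightarrow b_0 .
\end{equation}
Formula \eqref{eq:cayley} is the Cayley--Sylvester count of covariants. \qed

\section{Lower bounds for the socle}\label{sec:lower}

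By \eqref{eq:tau}, a linear map on $\F_r$ that kills $\D_+\F_r$ has rank at most
$\tau_r$. We construct such maps, and then compute $\tau_r$ in type $A$.

\begin{proposition}[Linear lower bounds]\label{prop:linear}
For every $r\ge0$,
\[
 \tau_r\ge
 \begin{cases}
 r+1,&D_n\ (n\ge4),\\
 \lfloor r/2\rfloor+1,&B_n^{\rm d}\ (n\ge4),\ E_6,\\
 \#\{(i,j)\in\mathbb Z_{\ge0}^2:2i+3j=r\},&E_7,\ F_4.
 \end{cases}
\]
\end{proposition}

\begin{proof}
For $D_n$ and $B_n^{\rm d}$, regrade $P$ by giving $z_1$ degree $n-1$ and every
other $z_i$ degree $3$. Put $M=4(n-1)$. Both $g$ and $\eta$ have new degree $M$,
and $p_j$ has new degree $2(n-1)+6(j-1)$. So all of $\F_r$ has new degree at
most $rM$. Each $\D_s$ with $s\in S_+$ strictly lowers the new degree. Taking the
component of new degree $rM$ therefore kills $\D_+\F_r$.

The top components of $g$ and $\eta$ are algebraically independent: they are
$g,\eta$ if $n=4$, and $z_1^4,\eta$ if $n>4$. The monomials $g^{r-i}\eta^i$ give
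the bound for $D_n$. Those with $i$ even give the bound for $B_n^{\rm d}$, where
$p_n=\eta^2$.

For $E_6$, $E_7$, $F_4$, let $\Pi$ be $\{f_5,f_9\}$, $\{f_{10},f_{14}\}$,
$\{f_8,f_{12}\}$, respectively. The least slope in $\Pi$ is $\sigma=9/2$, $14/3$,
$4$. Every generator satisfies $d_f-\sigma\omega_f<1$. Project $\F_r$ onto the
monomials in $\Pi$ of weight exactly $r$.

Let $s$ have degree $e>0$. Write $\D_s$ as a combination of terms
$M\partial_{M'}$, where $M,M'$ are monomials in the generators and $M'$ has at
most $e$ factors. Since $\D_s$ preserves the filtration, no term raises weight. A
term can thus contribute to the projection only if $M$ is a monomial in $\Pi$ and
$\omega(M)=\omega(M')$. But then
\[
 e=\deg M'-\deg M\le\deg M'-\sigma\omega(M')<e,
\]
which is impossible. So the projection kills $\D_+\F_r$.
\end{proof}

\begin{proposition}[Joint invariants]\label{prop:invariants}
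In types $E_8$ and $H_4$, the number $\tau_r$ is at least the dimension of the
space of joint $SL_2$-invariants of $a$ and $b$ of weight $r$. Hence
$\tau_r\ge c\,r^{l-2}$ for some $c>0$.
\end{proposition}

\begin{proof}
The degree $\sa$ in the variables $a_i$ is a grading of the polynomial ring $S$,
and \eqref{eq:rees} respects it. By \eqref{eq:gradings}, an element of weight $r$
and degree $d$ has order
\[
 (k+2)r-d-\frac{d-2\sa}{\epsilon}.
\]
If $s$ has degree $e>0$, then $\D_s$ lowers $d$ by $e$. It lowers $\sa$ by at most
$e$, being a differential operator of order at most $e$. So it raises the displayed
quantity by at least $e-e/\epsilon>0$. Projection onto the covariants of order zero
therefore kills $\D_+\F_r$.

The joint invariants form a finitely generated domain of dimension
$(2k+4)-3=l-1$. This domain has elements of coprime weights. For $E_8$, the
discriminant of the cubic and the resultant have weights $10$ and $23$. For $H_4$
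they have weights $22$ and $13$. Its Hilbert function therefore has order
$r^{l-2}$ for all large $r$.
\end{proof}

\begin{proposition}[Type $A$]\label{prop:typeA}
In type $A_n$ one has $\tau_r=\min(n,r+1)$.
\end{proposition}

\begin{proof}
Let $x_0,\dots,x_n$ act on $\C[z_0,\dots,z_n]$ by $x_i=\partial/\partial z_i$. The
symmetric polynomials in the $x_i$ form the ring $\Lambda=S[y]$, where $y$ is the
mean of the $x_i$ and $S$ is the translation-invariant part. Let $M_a$ be the space
of alternating polynomials of degree at most $a$ in each $z_i$, and take $a=n+r$.
Then $M_a/\Delta$ is spanned by the products of at most $r$ elementary symmetric
polynomials. Restriction to $e_1(z)=0$ thus identifies $M_a/e_1(z)M_{a-1}$ with
$\Delta\F_r$ as an $S$-module.

The map $h\mapsto(\Delta h)(x)\prod z_i^a$ sends $\Lambda$ onto $M_a$ and
$e_{n+1}\Lambda$ onto $M_{a-1}$. Its kernel is spanned by the Schur polynomials
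$s_\lambda$ with $\lambda_1>r$. The identity
$z\,\partial^{j+1}z^a=(a-j)\partial^jz^a$ shows that $e_1(z)M_{a-1}$ is the image of
the polynomials $(a\,e_n-e_{n+1}\partial_y)h$, for $h\in\Lambda$.

Reducing modulo $S_+$ sets every $x_i$ equal to $y$. The Schur polynomials above then
span $(y^{r+1})$, and $h=y^j$ gives $(a(n+1)-j)y^{n+j}$. This coefficient is nonzero
when $n+j\le r$. Hence $\F_r/\D_+\F_r$ has a basis indexed by the $y^j$ with
$j<\min(n,r+1)$.
\end{proof}

\section{The self-injective quotients}\label{sec:selfinj}

We first exclude every $r>r_0$, and then compute the centers for $r\le r_0$.
Together with the cases quoted in Section~\ref{sec:dual}, this proves
Theorem~\ref{thm:selfinj}.

\subsection{Beyond the range}

\begin{proposition}[Failure of duality]\label{prop:nongor}
If $r>r_0$, then $Z^{(r)}$ is not Gorenstein.
\end{proposition}

\begin{proof}
Propositions~\ref{prop:linear} and~\ref{prop:typeA} cover $A_n$, $D_n$,
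$B_n^{\rm d}$ with $n\ge4$, and $E_6$ with $r\ge2$. In $E_6$, the series
$H_1=1+q^2+q^5$ is not palindromic. In $I_2(p)$ with $p$ odd, put $\omega=(p-1)/2$.
For $r\ge\omega$ the top degree is $2r+\lfloor r/\omega\rfloor$. The degree just
below it also occurs, whereas degree one does not.

For the remaining types, choose $\sigma$ so that $\F_r$ has degree at most $\sigma r$
for every $r$. Call $\sigma r-d$ the \emph{defect} of the bidegree $(d,r)$. It is
additive under multiplication. Let $d'$ be the second smallest degree of $W$. Since
$\dim S_j\le1$ for $j<d'$, the series $H_r$ is not palindromic if $\F_r$ contains a
\emph{pair} of independent elements of the same degree and of defect less than $d'$.
We find such a pair for every $r>r_0$.

In $B_3^{\rm d}$ we have $(\sigma,d')=(4,4)$. Multiply the pair $p_1g,p_3$, of defect
$2$, by powers of $g$. In $E_7$ we have $(\sigma,d')=(5,6)$. Multiply the pairs
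$f_2f_{10},f_{12}$ and $f_8f_{10},f_{18}$, of defects $3$ and $2$, by powers of
$f_{10}$.

In $I_2(p)$ with $p\ge6$ even, put $\omega=p/2-1$, so that $(\sigma,d')=(p/\omega,p)$.
Multiply the pair $f_p,f_2^{p/2}$ by $f_2^jf_p^i$ with $0\le j<\omega$. The defect is
at most $4$, and every $r>\omega$ is reached. The case $p=6$ of this argument also
applies to $H_3$, where $(\sigma,d')=(3,6)$.

In $E_8$, an element of type $(\sa,\sbb,\sn)$ and order $o\ge0$ has
$22r-5d=4o+2\sbb$. So we may take $(\sigma,d')=(22/5,8)$. The cubic $a$ has four basic
covariants $a_0,h_1,h_2,\delta$, with
\[
 (d,r)=(2,1),\ (16,4),\ (24,6),\ (44,10),\qquad
 \text{defects }\tfrac{12}5,\ \tfrac85,\ \tfrac{12}5,\ 0 .
\]
The space of type $(2,1,2)$ has dimension two. This is a pair in bidegree $(16,5)$, of
defect $6$. It and its product with $h_1$ cover $r=5,9$. The types $(3,0,3)$ and
$(0,2,4)$ give a pair in bidegree $(24,6)$. Its products with
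\[
 1,\ a_0,\ a_0^2,\ h_1,\ a_0h_1,\ h_2,\ a_0h_2,\ h_1^2
\]
have defect at most $36/5$ and cover the other $r$ between $5$ and $14$. Powers of
$\delta$ then cover all $r\ge5$.

In $H_4$, a nonzero element of $\mathcal C$ remains nonzero at $a_1=0$, so
$\sn\le3\sbb$. As $36r-13d=10o+2(3\sbb-\sn)$, we may take $(\sigma,d')=(36/13,12)$.
The types $(6,0,0)$ and $(1,1,1)$ give a pair in bidegree $(12,6)$, of defect $60/13$.
There are nonzero covariants $a_0,h,\delta$ of types $(1,0,0)$, $(2,1,2)$, $(3,1,3)$.
Their weights are $1,9,13$ and their defects are $10/13$, $12/13$, $0$. Multiplying the
pair by $a_0^j$ for $j\le8$, and by $a_0^jh$ for $j\le3$, covers $6\le r\le18$ with
defect at most $140/13$. Powers of $\delta$ cover the rest.
\end{proof}

\subsection{Truncated polynomial rings}
Let $u$ be the class in $Z^{(r)}$ of the quadratic form. It acts on $\F_r$ by
$\mathscr L=\Delta^{-1}\mathsf L\Delta$, where $\mathsf L$ is the Laplacian. Since
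$\Delta$ is harmonic, $\mathscr Lf_2^j$ is a nonzero multiple of $f_2^{j-1}$ for
$j\ge1$. So $Z^{(r)}=\C[u]/(u^{r+1})$ whenever $\F_r$ is spanned by powers of $f_2$.
By Theorem~\ref{thm:hilbert}, this covers $r=0$ in every type. It also covers $r\le1$
in $E_7$ and $H_3$, $r\le2$ in $E_8$, $r\le4$ in $H_4$, and
$r<\lfloor(p-1)/2\rfloor$ in $I_2(p)$.

\begin{proposition}[One further invariant]\label{prop:uniserial}
One has $Z^{(r)}\cong\C[u]/(u^{r+2})$ for $(W,r)=(E_8,3)$, $(H_3,2)$, $(H_4,5)$, and
$(I_2(p),p/2-1)$ with $p\ge6$ even.
\end{proposition}

\begin{proof}
In each case $\F_r$ has a basis $1,f_2,\dots,f_2^r,f$, with $\deg f=2r+2$ and
$\deg_\alpha f=2r$. The polynomial $\mathscr Lf$ is a multiple of $f_2^r$, so it is
enough to show that it is nonzero.

The leading coefficient of $f$ along $\alpha$ is a $W_\alpha$-invariant quadratic form
$Q\ne0$ on $\alpha^\perp$. That of $\Delta$ is a multiple of the product $\Delta'$ of the
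positive roots in $\alpha^\perp$. The coefficient of $x_\alpha^{2r+\nu-1}$ in
$\mathsf L(\Delta f)$ is therefore a nonzero multiple of $\mathsf L(\Delta'Q)$.

Except in $H_3$, the group $W_\alpha$ is irreducible on $\alpha^\perp$. Then $Q$ is a
multiple of the norm, and $\mathsf L(\Delta'Q)\ne0$. In $H_3$, let $\phi$ be the golden
ratio and take
\[
 f=(\phi^2x^2-y^2)(\phi^2y^2-z^2)(\phi^2z^2-x^2),\qquad\alpha=(0,0,1).
\]
Up to scalars $Q=\phi^2x^2-y^2$ and $\Delta'=xy$. Thus
$\mathsf L(\Delta'Q)=6(\phi^2-1)xy\ne0$.
\end{proof}

\subsection{Weights of bounded level}
Only $(E_7,2)$ and $(E_8,4)$ remain. Let $\Phi$ be of type $E$, with roots of norm $2$,
highest root $\theta$, and Weyl vector $\rho$. Let $\Lambda_r$ be the set of dominant
weights with $(\lambda,\theta)\le r$. Let $\mathcal A$ be the algebra of functions on
$\Lambda_r+\rho$, filtered by the images $\mathcal A_{\le d}$ of the invariants of degree
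at most $d$.

\begin{lemma}[Degeneration]\label{lem:alcove}
The map $S\to\operatorname{gr}\mathcal A$ induces a surjection
$Z^{(r)}\to\operatorname{gr}\mathcal A$. It is an isomorphism if
$\dim Z^{(r)}=|\Lambda_r|$.
\end{lemma}

\begin{proof}
Put $a=r+(\rho,\theta)$. Since $\nu=2(\rho,\theta)$, we have $2a+1=\nu+2r+1$. For every
root $\beta$, the polynomial $\prod_{j=-a}^a(x_\beta-j)$ vanishes on $W(\Lambda_r+\rho)$.
If $s\in J_{2a+1}$ is homogeneous, write $\Delta s=\sum h_\beta x_\beta^{2a+1}$ with
homogeneous $h_\beta$. Replace each power by the corresponding product, alternate, and
divide by $|W|\Delta$. The result is an invariant with top term $s$ that vanishes on
$\Lambda_r+\rho$.
\end{proof}

We use Bourbaki's numbering and the function $c_\lambda=(\lambda,\lambda+2\rho)/2$. It lies
in $\mathcal A_{\le2}$, and its leading term is a multiple of $u$.

\begin{proposition}[The two exceptional centers]\label{prop:sporadic}
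In $E_7$ one has $Z^{(2)}\cong\C[u]/(u^6)$. In $E_8$ one has
$Z^{(4)}\cong\C[u,v]/(uv,v^2-u^8)$.
\end{proposition}

\begin{proof}
In $E_7$ we have $H_2=1+q^2+\dots+q^{10}$. The set $\Lambda_2$ consists of
$0,\varpi_7,\varpi_1,\varpi_2,\varpi_6,2\varpi_7$. On these six weights $2c$ takes the
distinct values $0,57/2,36,105/2,56,60$. By Lemma~\ref{lem:alcove} and a dimension count,
$1,c,\dots,c^j$ is a basis of $\mathcal A_{\le2j}$ for $j\le5$. Hence $u^5\ne0$.

In $E_8$, formula \eqref{eq:cayley} gives
\[
 H_4(q)=1+q^2+q^4+q^6+2q^8+q^{10}+q^{12}+q^{14}+q^{16},
\]
and $\Lambda_4$ has ten elements:
\[
\begin{array}{c|cccccccccc}
 \lambda&0&\varpi_8&\varpi_1&\varpi_7&2\varpi_8&\varpi_2&\varpi_1+\varpi_8&\varpi_6&\varpi_3&2\varpi_1\\ \hline
 (\lambda,\lambda)/2&0&1&2&3&4&4&5&6&7&8\\
 c_\lambda&0&30&48&60&62&72&80&90&98&100.
\end{array}
\]
So $Z^{(4)}=\operatorname{gr}\mathcal A$, and $\mathcal A_{\le14}$ is a hyperplane. Let
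$\ell(f)=\sum\ell_\lambda f(\lambda+\rho)$ be a functional defining it. As $\ell$ kills
$1,c,\dots,c^7$, Lagrange interpolation gives
\[
 \ell_\lambda=\frac{\pi(c_\lambda)}{\Pi_\lambda},\qquad
 \Pi_\lambda=\prod_{\mu\ne\lambda}(c_\lambda-c_\mu),
\]
for a nonzero polynomial $\pi$ of degree at most one. We now find $\pi$.

Let $\chi_\lambda$ be the character of the irreducible module $V_\lambda$. Put
$m_\lambda=\ell_\lambda/\dim V_\lambda$, and write
\[
 \psi(z)=\sum_\lambda m_\lambda\chi_\lambda(e^z)=\sum_\mu n_\mu e^{(\mu,z)} .
\]
By Weyl's formulas, the Taylor term of degree $d$ of $\chi_\lambda(e^z)/\dim V_\lambda$ is
an invariant polynomial of degree at most $d$ in $\lambda+\rho$. So $\psi$ has no term of
degree at most $14$. Put $M_i=\sum_{(\mu,\mu)=2i}n_\mu$ for $0\le i\le8$. Evaluating
$\mathsf L^j\psi$ at $0$ gives $\sum_iM_ii^j=0$ for $j\le7$. Hence $M_i$ is proportional to
$(-1)^i\binom8i$, and $M_7=-8M_8$.

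The orbits of $2\varpi_1$ and $\varpi_3$ have $2160$ and $69120$ elements. The weight
$\varpi_3=2\varpi_1-\alpha_1$ has multiplicity one in $V_{2\varpi_1}$. Therefore
\[
 69120\,(m_{\varpi_3}+m_{2\varpi_1})=-8\cdot2160\,m_{2\varpi_1},
 \qquad\text{so}\qquad m_{\varpi_3}=-\tfrac54m_{2\varpi_1}.
\]
Moreover,
\[
 \frac{\dim V_{\varpi_3}}{\dim V_{2\varpi_1}}=\frac{6696000}{4881384}=\frac{1000}{729},
 \qquad
 \frac{\Pi_{\varpi_3}}{\Pi_{2\varpi_1}}=-\frac{1377}{2500}.
\]
Multiplying the three ratios gives $\pi(98)=\frac{17}{18}\pi(100)$. Thus $\pi(c)=c-64$ up to a
scalar.

Since $64$ is not in the table, every $\ell_\lambda$ is nonzero, and the form $\ell(ff')$ on
$\mathcal A$ is nondegenerate. For even $d$, the spaces $\mathcal A_{\le d}$ and
$\mathcal A_{\le14-d}$ are orthogonal and have complementary dimensions. So the induced
pairing between degrees $d$ and $16-d$ of $\operatorname{gr}\mathcal A$ is perfect.

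The value $\ell(c^8)$ is the coefficient of $c$ in $\pi$, so $u^8\ne0$. Choose $v\ne0$ of
degree $8$ with $u^4v=0$. By nondegeneracy we may scale it so that $v^2=u^8$. The element $uv$
is a multiple of $u^5$ and is killed by $u^3$, so $uv=0$. The elements $1,u,\dots,u^8,v$ form
a basis, which proves the presentation.
\end{proof}

\section{Translation orbits and upper bounds}\label{sec:upper}

We bound $\tau_r$ by the number of parameters of translation orbits on a compactification of
$V$. We then count those parameters.

\subsection{The compactification}
Put
\[
 \widetilde\F_a=\{F\in P:\deg_\beta F\le2a\text{ for all }\beta\in W\alpha\},\qquad
 \widetilde R=\bigoplus_a\widetilde\F_at^a,\qquad R=\bigoplus_a\F_at^a .
\]
The ring $R=\widetilde R^W$ is finitely generated, by Sections~\ref{sec:dual}
and~\ref{sec:hilbert}. The ring $\widetilde R$ is integral over $R$ and lies in a finite
extension of its fraction field, so it is finite over $R$. Thus $X=\Proj\widetilde R$ is a
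projective variety with $X/W=\Proj R$, and it contains $V$ as the open set $t\ne0$.

The additive group $V$ acts on $\widetilde R$ and on $X$ by translations. The \emph{modality}
$\mu$ of $X$ is the maximum of $\dim X_{(j)}-j$, where $X_{(j)}$ is the union of the orbits of
dimension $j$. It depends only on the lines in $W\alpha$.

\begin{proposition}[Modality bound]\label{prop:modality}
One has $\tau_r=O(r^\mu)$.
\end{proposition}

\begin{proof}
For $a=r+\nu/2$, the $S$-module $\Delta\F_r$ is the anti-invariant summand of
$\widetilde\F_a$. Let $N\subset\widetilde R$ be the span of all first derivatives $\sd_\xi G$,
with $\xi\in V$ and $G\in\widetilde R$. The $P$-module $\widetilde\F_a$ is generated by
$\dim(\widetilde R/N)_a$ elements, and $P$ has rank $|W|$ over $S$. Hence
$\tau_r\le|W|\dim(\widetilde R/N)_a$.

Choose $b$ so that $\widetilde R_b$ embeds $X$ in projective space. For $F\in\widetilde R_b$,
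let $\mathfrak a$ be the ideal generated by $F$ and all $\sd_\xi F$. Vanishing of
$\mathfrak a$ at a point of $X_{(j)}$ imposes $j+1$ independent linear conditions on $F$. For
general $F$, the zero set of $\mathfrak a$ in $X$ therefore has dimension at most $\mu-1$, and
is empty if $\mu=0$. So $\widetilde R/\mathfrak a$ has Krull dimension at most $\mu$.

The identity $(j+1)F^j(\sd_\xi F)G=\sd_\xi(F^{j+1}G)-F^{j+1}\sd_\xi G$ gives
$F^j\mathfrak a\subseteq F^{j+1}\widetilde R+N$. Filtering $\widetilde R/N$ by powers of $F$,
we obtain
\[
 \dim(\widetilde R/N)_a\le\sum_{j\ge0}\dim(\widetilde R/\mathfrak a)_{a-jb}=O(a^\mu).\qedhere
\]
\end{proof}

\subsection{Leading forms along a subsystem}
Let $K$ be spanned by a subsystem of type $A_1$, $A_2$, $I_2(5)$ or $D_4$ contained in
$W\alpha$. Let $\sigma=2$, $3$, $5/2$ or $4$, respectively. This is the largest slope of an
adapted generator for the subsystem. Restricting to the translates $K+\xi$, $\xi\in K^\perp$,
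gives $\deg_KH\le\sigma a$ for $H\in\F_a$. By integrality, the same bound holds on
$\widetilde\F_a$.

For $\zeta\in K$ and $\xi\in K^\perp$, let $\pi_K(Ft^a)$ be the part of $F(\zeta+\xi)$ of degree
$\sigma a$ in $\zeta$. This defines an algebra map $\pi_K:\widetilde R\to\C[K\oplus K^\perp]$.
It is equivariant when $V$ acts on the target by translating $\xi$ only. Its kernel defines an
irreducible $V$-stable subvariety $Y_K\subset X$.

\begin{lemma}[The boundary divisors]\label{lem:divisors}
If $l\ge2$, then $\mu\le l-2$.
\end{lemma}

\begin{proof}
For $K=\C\alpha$, the kernel of $\pi_K$ on $R$ is $tR$. Hence $X\setminus V=W\cdot Y_K$. The
points $(\alpha,\xi)$ map onto a dense orbit in $Y_K$. So the complement of finitely many orbits
in $X$ has dimension at most $l-2$.
\end{proof}

Now suppose that $W$ has adapted generators, and regard each generator $f$ as the element
$ft^{\omega_f}$ of $R$. Put $\bar f=\pi_K(f)$. Let $X_\sigma\subset X$ be the common zero set of
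$t$ and the generators of slope less than $\sigma$.

\begin{lemma}[Strata]\label{lem:strata}
Assume that
\begin{equation}\label{eq:count}
 \sum_f\min(d_f,\sigma\omega_f)-\dim K=\#\{\beta>0:\beta\not\perp K\}.
\end{equation}
Then the $\bar f$ of slope at least $\sigma$ are algebraically independent, and
$X_\sigma=W\cdot Y_K$. If exactly one generator $f_0$ has slope $\sigma$, then
$X_\sigma\cap\{f_0\ne0\}$ is a finite union of orbits.
\end{lemma}

\begin{proof}
We have $\deg_Kf\le\min(d_f,\sigma\omega_f)$. The Jacobian of the generators is a nonzero
multiple of $\Delta$, and $\deg_K\Delta$ is the right side of \eqref{eq:count}. The equality
therefore says that the components of the generators of $\zeta$-degree
$\min(d_f,\sigma\omega_f)$ have nonzero Jacobian. This proves independence. The map $\pi_K$ kills
$t$ and the generators of smaller slope. So these generate its kernel on $R$, and
$X_\sigma=W\cdot Y_K$.

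In the last case $\bar f_0$ depends only on $\zeta$, and every other $\bar f$ vanishes at
$\xi=0$. The points $(\zeta,0)$ with $\bar f_0(\zeta)\ne0$ thus map into one fiber of
$X\to X/W$, and by connectedness to one point. The orbit of that point is dense in the affine
variety $Y_K\cap\{f_0\ne0\}$. Orbits of a unipotent group on an affine variety are
closed~\cite{Rosenlicht}, so the orbit is the whole variety.
\end{proof}

Condition \eqref{eq:count} holds in the cases we need. In $H_3$, both sides are $13$ for $A_1$
and $15$ for $I_2(5)$. In $A_3$ they are $5$ for $A_1$ and $6$ for $A_2$. In $D_n$, $E_6$, $E_7$,
with Coxeter number $h=1+\sum\omega_f$, both sides are
\[
 2h-3,\qquad3h-6,\qquad4h-12\qquad\text{for }A_1,\ A_2,\ D_4 .
\]
Indeed, in these three types the roots orthogonal to $A_2$ form $D_{n-3}$, $2A_2$, $A_5$, and
those orthogonal to $D_4$ form $D_{n-4}$, $\varnothing$, $3A_1$.

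In $H_3$ and $A_3$ the three slopes are distinct, and the last stratum is a finite set. Thus
$\mu=0$ in both types. In $D_n$, $E_6$, $E_7$, exactly two generators have slope less than $4$,
and their slopes are $2$ and $3$. So $X\setminus X_4$ is a finite union of orbits.

\subsection{The stratum of type \texorpdfstring{$D_4$}{D4}}

\begin{proposition}[One modulus]\label{prop:one}
In types $D_n$, $E_6$ and $E_7$ one has $\mu\le1$.
\end{proposition}

\begin{proof}
Let $K$ have type $D_4$. It remains to bound the modality of $Y_K$. Let
$B\subset\C[K\oplus K^\perp]$ be a graded translation-stable algebra that contains $\pi_K(R)$ and
is finite over it. The algebra generated by $B$ and $\pi_K(\widetilde R)$ is finite over both.
Finite equivariant surjections preserve modality, so we may replace $Y_K$ by $\Proj B$. It also
suffices to show that $\operatorname{Spec}B$ has modality at most $2$. Write $\bar g=g(\zeta)$ and
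$\bar\eta=\zeta_1\zeta_2\zeta_3\zeta_4$ for the two adapted quartics on $K$.

\emph{Type $D_n$.} Take $K=\langle\epsilon_1,\dots,\epsilon_4\rangle$, with coordinates
$\xi_5,\dots,\xi_n$ on $K^\perp$. The algebra $\pi_K(R)$ is generated by
\begin{equation}\label{eq:dn}
 \bar g,\qquad\bar\eta^2e_j(\xi_5^2,\dots,\xi_n^2)\quad(0\le j<n-4),\qquad
 \bar\eta\,\xi_5\cdots\xi_n .
\end{equation}
Let $B$ be generated by $\bar g$ and the products of $\bar\eta$ with squarefree monomials in
$\xi$. These products come from squarefree monomials in $\widetilde\F_1$, so they are integral
over $\pi_K(R)$. Now $\Proj B$ is the projective cone over the Segre variety
$(\mathbb P^1)^{n-4}$, and translations have finitely many orbits on the base. Its modality is at
most $1$.

In $E_6$ and $E_7$, choose $w_1,w_2,w_3$ in the span of $\bar g,\bar\eta$ that have sum zero and
are permuted by triality. The adapted generators for $D_4$ show that each $\bar f$ is a form of
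degree $\omega_f$ in the $w_i$, with coefficients of degree $d_f-4\omega_f$ in $\xi$. It is
invariant under the normalizer of $W(D_4)$. Modulo $W(D_4)$, this normalizer is $\mathfrak S_3$ in
$E_6$ and $W(B_3)$ in $E_7$~\cite{Howlett}. It acts on $K^\perp$ by its reflection representation,
and on the $w_i$ through all of $\mathfrak S_3$. In particular, $\bar f_8$ and $\bar f_{12}$
generate the symmetric polynomials in $w$.

\emph{Type $E_6$.} Use permutation coordinates $\xi_1+\xi_2+\xi_3=0$ on $K^\perp$. Invariance
forces $\bar f_5=\sum w_i\xi_i$ and $\bar f_9=\sum w_i^2\xi_i$, up to nonzero scalars. Take
$B=\C[w,\bar f_5,\bar f_9]$, whose spectrum is $\C^4$. Orbits have dimension $2$ where the $w_i$
are distinct, and dimension $1$ elsewhere on $w\ne0$. The locus $w=0$ has dimension $2$. So the
modality of the spectrum is $2$.

\emph{Type $E_7$.} Let $\xi_1,\xi_2,\xi_3$ be the coordinates given by the three orthogonal roots
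in $K^\perp$, labeled so that $\mathfrak S_3$ permutes the $\xi_i^2$ as it does the $w_i$. Each of
$\bar f_{10},\bar f_{14},\bar f_{18}$ has the form $\sum\phi_i(w)\xi_i^2$.

The hyperplane $\xi_3=0$ is spanned by a subsystem $D_6$, and restriction to it preserves
directional bounds. By \eqref{eq:dn}, $\phi_1$ is divisible by the quartic $\bar\eta$ of this
$D_6$. The element of $W(D_6)$ that changes the signs of the first and last coordinates exchanges
$\xi_1^2$ and $\xi_2^2$ and negates $\bar\eta$. So $\bar\eta$ is proportional to $w_1-w_2$. By
symmetry, $\phi_i$ is divisible by
\[
 c_i=\prod_{j\ne i}(w_i-w_j).
\]
The quotient $\phi_i/c_i$ has degree $0$, $1$ or $2$, and is a polynomial in $w_i$ and $e_2(w)$.
By algebraic independence, $\pi_K(R)$ is generated by the symmetric polynomials in $w$ and the
sums $\sum c_iw_i^j\xi_i^2$ for $j=0,1,2$. In place of these sums we may use the coefficients of
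\[
 Q(T)=\sum_ic_i\xi_i^2\prod_{j\ne i}(T-w_j).
\]
Let $B$ be generated by the $w_i$, the coefficients of $Q$, and the elements $\theta_i=c_i\xi_i$.
Since $\theta_i^2=Q(w_i)$, it is finite over $\pi_K(R)$, and its spectrum is finite over the space
$\C^5$ of pairs $(w,Q)$. It is translation-stable, because
\[
 \frac{\partial\theta_j}{\partial\xi_i}=\delta_{ij}c_i,\qquad
 \frac{\partial Q}{\partial\xi_i}=2\theta_i\prod_{j\ne i}(T-w_j).
\]
Up to permuting indices, these formulas give the following strata:
\[
\begin{array}{l|c|c}
 \text{stratum}&\text{dimension}&\text{orbit dimension}\\ \hline
 w_1,w_2,w_3\text{ distinct}&5&3\\
 w_1=w_2\ne w_3,\ Q(w_1)\ne0&4&\ge2\\
 w_1=w_2\ne w_3,\ Q(w_1)=0&3&\ge1\\
 w=0,\ Q(0)\ne0&3&\ge1\\
 w=0,\ Q(0)=0&2&\ge0.
\end{array}
\]
The spectrum again has modality at most $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:socle}]
The lower bounds follow from $\tau_r\ge1$ and Propositions~\ref{prop:linear}
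and~\ref{prop:invariants}. Type $A_n$ is Proposition~\ref{prop:typeA}, and $\tau_r=1$ in type
$B_n^{\rm c}$.

For the other upper bounds, apply Proposition~\ref{prop:modality}. Lemma~\ref{lem:divisors} gives
$\mu\le6$ in $E_8$, $\mu\le2$ in $H_4$, and $\mu=0$ in $I_2(p)$. We found $\mu=0$ in $H_3$ and
$A_3$, and $\mu\le1$ in $D_n$, $E_6$ and $E_7$. Finally, the orbits $B_3^{\rm d}$, $B_n^{\rm d}$
with $n\ge4$, and $F_4$ are root systems of types $A_3$, $D_n$ and $D_4$. They therefore have the
same variety $X$ as those types.
\end{proof}

\end{document}
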